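\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}

\begin{document}

\title[Curvature, diameter and the spectrum of a graph]{Ollivier-Ricci curvature, diameter, and optimal estimates for the spectrum of the normalized graph Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite weighted graph with diameter $D$, smallest transition probability $q$, and Ollivier-Ricci curvature at least $k\in\mathbb{R}$. We prove that the first eigenvalue of its normalized Laplace operator satisfies
\begin{equation*}
\lambda_1\geq \frac{q}{D^2}\left(\Lambda\Big(\frac{kD^2}{q}\Big)-\varepsilon_D\right),
\end{equation*}
where $\varepsilon_D\to0$ is a universal sequence and $\Lambda(K)>\max\{K,0\}$ is the spectral gap of an Ornstein-Uhlenbeck operator on the unit interval. The function $\Lambda$ is optimal at every $K$. For $k=0$ this is the Zhong-Yang estimate with its sharp constant $\Lambda(0)=\pi^2$. On neighborhood graphs it strengthens the estimates of Bauer-Jost-Liu at both ends of the spectrum. For nonnegatively curved non-bipartite graphs without loops and triangles we also prove $\lambda_{N-1}\leq 2-2q(1-\cos\frac{\pi}{2D+1})$, with equality for odd cycles. If triangles are allowed, no estimate of this order holds.
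\end{abstract}
\maketitle

\section{Introduction}
In this paper, we determine how far the Ollivier-Ricci curvature of a finite graph, together with its diameter, keeps the spectrum of the normalized Laplace operator away from $0$ and $2$. Let $0=\lambda_0<\lambda_1\leq\cdots\leq\lambda_{N-1}\leq2$ be the eigenvalues. Ollivier \cite{Oll} showed that a lower curvature bound $k$ confines the nonzero ones to $[k,2-k]$. Bauer-Jost-Liu \cite{BJL} combined this with the neighborhood graphs $G[t]$ of Bauer-Jost \cite{BJ} and obtained
\begin{equation}\label{bjl}
1-(1-k[t])^{\frac1t}\leq\lambda_1\leq\cdots\leq\lambda_{N-1}\leq1+(1-k[t])^{\frac1t},
\end{equation}
where $k[t]$ is a lower curvature bound for $G[t]$; see Paulin \cite{Pau} for a related multi-step curvature. The estimate \eqref{bjl} says nothing until $k[t]$ is positive, and this can take long. On an odd cycle of diameter $D$ it is trivial for all $t\leq D/3$.

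In Riemannian geometry the corresponding loss is repaired by the diameter. Zhong-Yang \cite{ZY} proved $\lambda_1\geq\pi^2/D^2$ under nonnegative Ricci curvature. For an arbitrary lower bound on the Bakry-\'Emery Ricci curvature, the optimal estimate is the spectral gap of an Ornstein-Uhlenbeck operator on an interval of length $D$, see Chen-Wang \cite{CW}, Bakry-Qian \cite{BQ} and Andrews-Ni \cite{AN}. On graphs one also needs the smallest transition probability $q$ along an edge. For $k\geq0$, M\"unch \cite{Mu1} proved $\lambda_1\geq q\log2/D^2$. Cheng-Li-Wu \cite{CLW} gave a partial counterpart of the Zhong-Yang estimate, a comparison with a path of length $2D$ whose constant depends on the jump rates of an optimal coupling. For the coupling constructed in \cite{Mu1}, a comparison of this kind leads to $\pi^2q/(2D^2)$ to leading order. This is half of the value for a path. The difficulty is that the mirror coupling, which gives the sharp constant on manifolds, is not available on a general graph.

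Our main result, Theorem \ref{main}, is that the Riemannian comparison nevertheless holds on graphs, up to a term of lower order. For every $k\in\mathbb{R}$,
\begin{equation}\label{ours}
\lambda_1\geq\frac{q}{D^2}\left(\Lambda\Big(\frac{kD^2}{q}\Big)-\varepsilon_D\right),\qquad \varepsilon_D\to0,
\end{equation}
where $\Lambda(K)$ is the first nonzero Neumann eigenvalue of $-\varphi''+Kt\varphi'$ on $(-\frac12,\frac12)$, and $\varepsilon_D$ depends on $D$ alone. No value of $\Lambda$ can be increased. In particular, with an absolute constant $C$,
\begin{equation}\label{zy}
\lambda_1\geq\frac k2+\frac{q}{D^2}\left(\pi^2-\frac{C}{\sqrt D}\right).
\end{equation}
Applying \eqref{ours} to $G[t]$, we can replace $k[t]$ in \eqref{bjl} by the maximum of $k[t]$ and the right-hand side of \eqref{ours} for $G[t]$. This holds in the lower bound for all $t$, and in the upper bound for even $t$. For odd cycles, $t=2$ now gives the correct asymptotics of $\lambda_{N-1}$.

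The proof of \eqref{ours} does not couple two random walks. We transport the positive part of an eigenfunction to its negative part, with the cost cut off smoothly at a scale $R$, and show that the optimal value satisfies the model equation in $R$ as a differential inequality. Kantorovich potentials of eigenfunctions also underlie Klartag's proof of Riemannian comparison theorems \cite{Kl}, and truncated costs are those of partial transportation, see Caffarelli-McCann \cite{CM}. The factor $2$ missed by the coupling comes from the symmetry of the weights, which lets us collect a concavity gain at both ends of an edge.

For $k\geq0$ one would like to have, for every $D$, the exact inequality
\begin{equation}\label{exact}
\lambda_1\geq2q\Big(1-\cos\frac{\pi}{D+1}\Big),
\end{equation}
which is an equality for a path with a loop at each end. We do not prove \eqref{exact} in full generality. Besides its asymptotic form \eqref{zy}, we prove it up to a factor $3/4$ for all graphs (Theorem \ref{all}), and exactly for graphs without loops and triangles. For non-bipartite graphs of the latter kind we also find the exact bound at the other end of the spectrum (Theorem \ref{top}),
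\begin{equation}\label{odd}
\lambda_{N-1}\leq2-2q\Big(1-\cos\frac{\pi}{2D+1}\Big).
\end{equation}
The closest earlier result is due to Chen-Liu \cite{CL}, who proved a bound of this order, with a nonsharp constant, for triangle-free graphs of nonnegative Bakry-\'Emery curvature. We close with an example showing that \eqref{odd} fails, even in order of magnitude, when triangles are present.

\section{The Laplace operator, Ollivier-Ricci curvature, and the model problem}
Throughout, $G=(V,E)$ is a finite connected graph with $N\geq2$ vertices and symmetric weights $w_{xy}\geq0$, positive exactly when $x\sim y$. Loops are allowed. We write $d(x,y)$ for the number of edges in a shortest path and $D$ for the diameter. For real $a$ we put $a_+=\max\{a,0\}$ and $a_-=(-a)_+$.

\subsection{The Laplace operator and neighborhood graphs}
Let $d_x=\sum_yw_{xy}$, $m_x(y)=w_{xy}/d_x$, $Pf(x)=\sum_ym_x(y)f(y)$ and $\Delta=P-\mathrm{id}$. The $\lambda_i$ are the eigenvalues of $-\Delta$. Put
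\[
q:=\min\{m_x(y):x\sim y,\ x\neq y\}.
\]
On an unweighted graph without loops, $1/q$ is the largest degree.

Inner products $(f,g)$ and norms $\|f\|_1$, $\|f\|_2$ refer to the probability measure $\mu(x)=d_x/\sum_yd_y$. It is convenient to rescale and to use
\[
L:=\Delta/q,\qquad\omega_{xy}:=\mu(x)m_x(y)/q.
\]
Then $\omega$ is symmetric, $\omega_{xy}\geq\mu(x)$ for distinct neighbors $x,y$, and
\begin{equation}\label{green}
-(f,Lg)=\sum_{\{x,y\}\in E}\omega_{xy}(f(x)-f(y))(g(x)-g(y)).
\end{equation}

The neighborhood graph $G[t]$ of \cite{BJ} is the graph on $V$ with weights $d_xP^t(x,y)$. Its transition operator is $P^t$, so its eigenvalues are the numbers $1-(1-\lambda_i)^t$. It is connected unless $G$ is bipartite and $t$ is even. We denote its diameter and its smallest transition probability by $D[t]$ and $q[t]$.

\subsection{Ollivier-Ricci curvature and Kantorovich potentials}
For distinct neighbors $x,y$, the curvature of Ollivier \cite{Oll} is $\kappa(x,y)=1-W_1(m_x,m_y)$, where $W_1$ is the transportation distance for the cost $d$. If $\kappa\geq k$, then $Pg(y)-Pg(x)\leq1-k$ for every $1$-Lipschitz function $g$ and all $x\sim y$. This implies the following condition, which is all we need until Section \ref{S5}.

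\begin{Def}
The graph $G$ satisfies $(C_k)$ if $\Delta g(y)-\Delta g(x)\leq-k$ for every $1$-Lipschitz function $g$ and all $x\sim y$ with $g(y)-g(x)=1$.
\end{Def}

By M\"unch-Wojciechowski \cite{MW}, $(C_k)$ says that the curvature of Lin-Lu-Yau \cite{LLY} is at least $k$, so our results cover that notion as well. Applying $(C_k)$ to an eigenfunction with Lipschitz constant $1$ gives the known estimate $\lambda_1\geq k$.

A $1$-Lipschitz function $g$ is called a \emph{potential} for $\sigma:V\to\mathbb{R}$ if $(\sigma,h)\leq(\sigma,g)$ for all $1$-Lipschitz $h$.

\begin{Lem}\label{pot}
Assume $(C_k)$, and let $g$ be a potential for $\sigma$. Then
\begin{itemize}
\item[(i)] $(\sigma,1)=0$ and $0\leq(\sigma,g)\leq D\|\sigma_+\|_1$;
\item[(ii)] $-(\sigma,Lg)\geq\frac kq(\sigma,g)$;
\item[(iii)] if $\sigma(y)>0$, then $y$ has a neighbor $y'$ with $g(y')=g(y)-1$, and if $\sigma(y)<0$, then $y$ has a neighbor $y'$ with $g(y')=g(y)+1$.
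\end{itemize}
\end{Lem}
\begin{proof}
For (i), take $h=g\pm1$ and $h=0$, and note that $0\leq g-\min g\leq D$. For (ii), take $h=g+\epsilon(Lg+\frac kqg)$ with small $\epsilon>0$. The Lipschitz condition for $h$ follows from $(C_k)$ on the edges where $g$ changes by $1$, and from the smallness of $\epsilon$ on the others. If (iii) failed at $y$, we could raise, respectively lower, $g(y)$ slightly and so increase $(\sigma,g)$.
\end{proof}

\subsection{The one-dimensional model}
For $K\in\mathbb{R}$, let $\Lambda(K)$ be the least nonzero eigenvalue of
\begin{equation}\label{model}
-\varphi''+Kt\varphi'=\Lambda\varphi\quad\text{on }(-\tfrac12,\tfrac12),\qquad\varphi'(\pm\tfrac12)=0.
\end{equation}
This problem is self-adjoint for the weight $e^{-Kt^2/2}$. The following facts are standard, compare \cite{AN}.

\begin{Lem}\label{mod}
The eigenvalue $\Lambda(K)$ is simple and has an odd increasing eigenfunction $\varphi_K$ with $\varphi_K(\frac12)=1$. Both depend continuously on $K$. Moreover, $\Lambda(0)=\pi^2$,
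\[
\Lambda(K)=K+\Lambda(-K),\qquad\Lambda(K)\geq\pi^2+K/2,\qquad\Lambda(K)>K_+,
\]
and $\Lambda(K)-K_+\to0$ as $|K|\to\infty$.
\end{Lem}
\begin{proof}
The substitution $U=e^{-Kt^2/4}\varphi'$ turns \eqref{model}, for nonconstant $\varphi$, into the Dirichlet problem $-U''+\frac14K^2t^2U=(\Lambda-\frac K2)U$. Its lowest eigenvalue $\Lambda_0(K)$ is simple, even in $K$, and at least $\Lambda_0(0)=\pi^2$. The ground state is even and positive, and both are continuous in $K$. On the whole line the ground state is $e^{-|K|t^2/4}$, with eigenvalue $|K|/2$. Hence $\Lambda_0(K)>|K|/2$. Multiplying this Gaussian by a fixed cutoff function shows that $\Lambda_0(K)-|K|/2\to0$. All claims now follow from $\Lambda(K)=\Lambda_0(K)+K/2$.
\end{proof}

\section{Estimates for a transportation problem with truncated cost}\label{S3}
In this section we assume $(C_k)$, put $K=kD^2/q$ and $\lambda=\lambda_1/q$, and suppose that
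\begin{equation}\label{B}
|K|\leq B,\qquad\lambda D^2\leq B
\end{equation}
for some $B\geq1$. The letter $C$ stands for constants that depend only on $B$. We fix $f$ with $Lf=-\lambda f$. Since $(f,1)=0$, we can normalize it by $\|f_+\|_1=\|f_-\|_1=1$.

We first show that $f$ cannot concentrate on a small set. The lemma is close in spirit to the isoperimetric and logarithmic Sobolev inequalities of M\"unch \cite{Mu2} for $k\geq0$.

\begin{Lem}\label{L2}
We have $\|f\|_2\leq C$.
\end{Lem}
\begin{proof}
Let $H(M)=\|(f-M)_+\|_1$, $a=8B/D$ and $M_0=2e^{8B}$. Fix $M\geq M_0$ such that $A=\{f>M\}$ is nonempty, and put $u=(f-M)_+$. Choose a $1$-Lipschitz function $g$ that maximizes
\[
\frac{(u,g)}{H(M)}-\frac1a\log(1,e^{ag}).
\]
This expression is invariant under adding constants, so we may take $0\leq g\leq D$. The $1$-Lipschitz functions form a convex set. Therefore $g$ is a potential for the gradient $\sigma=u/H(M)-e^{ag}/Z$, where $Z=(1,e^{ag})\geq1$.

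By Lemma \ref{pot} (iii), each $x\notin A$ has a neighbor where $g$ is larger by $1$. The resulting edges are distinct, because $x$ is the lower endpoint. Since $\mu(A)\leq1/M\leq e^{-8B}/2$, formula \eqref{green} gives
\[
-\frac{(e^{ag},Lg)}{Z}\geq\frac{e^a-1}{Z}\sum_{x\notin A}\mu(x)e^{ag(x)}\geq a\big(1-e^{8B}\mu(A)\big)\geq\frac{4B}D.
\]
By Lemma \ref{pot} (i) and (ii), $-(\sigma,Lg)\geq-B/D$. Hence $-(u,Lg)\geq3BH(M)/D$. On the other hand, $-Lu\leq\lambda f$ on $A$ and $-Lu\leq0$ outside $A$, so that
\[
-(u,Lg)=-(Lu,g)\leq\lambda D\,(f,\mathbf{1}_A)\leq\frac BD\big(H(M)+M\mu(A)\big).
\]
It follows that $2H(M)\leq M\mu(A)=-MH'(M)$ for almost every $M\geq M_0$. Thus $M^2H(M)$ is nonincreasing on $[M_0,\infty)$. As $H\leq1$, we get $\|f_+\|_2^2=2\int_0^\infty H(M)\,dM\leq4M_0$. The same argument applies to $-f$.
\end{proof}

We now introduce the transportation problem. Put $\ell=\sqrt D$ and
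\[
F(s)=\begin{cases}s+\ell(1-e^{s/\ell}),&s\leq0,\\0,&s\geq0.\end{cases}
\]
This function is concave and nondecreasing. Its derivative $F'(s)=(1-e^{s/\ell})_+$ is $1/\ell$-Lipschitz, and $s\leq F(s)\leq s+\ell$ for $s\leq0$.

\begin{Def}
For $R\geq0$, let $T(R)$ be the supremum over all $1$-Lipschitz $g$ of
\[
\Phi_R(g):=R+\big(f_+,F(g-\tfrac R2)\big)+\big(f_-,F(-g-\tfrac R2)\big).
\]
\end{Def}

With $\min\{s,0\}$ in place of $F(s)$, this would be the dual form of transporting $f_+\mu$ to $f_-\mu$ at the cost $\min\{d,R\}$.

Truncating $g$ at $\pm R/2$ does not decrease $\Phi_R(g)$. So for each $R$ we can fix a maximizer $g$ with $|g|\leq R/2$. We associate with it
\begin{gather*}
s_\pm=\pm g-\tfrac R2\leq0,\qquad h_\pm=\tfrac R2+F(s_\pm),\qquad\sigma=f_+F'(s_+)-f_-F'(s_-),\\
Y_\pm=\{y:f_\pm(y)>0,\ s_\pm(y)<0\},\qquad\Gamma=\frac1\ell\sum_\pm\sum_{y\in Y_\pm}\mu(y)f_\pm(y)e^{s_\pm(y)/\ell}.
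\end{gather*}
Then $T(R)=(f_+,h_+)+(f_-,h_-)$. Since $\sigma$ is the gradient of $\Phi_R$ at the maximizer, $g$ is a potential for $\sigma$. Note also that $\|\sigma_+\|_1\leq1$.

\begin{Lem}\label{Tprop}
The function $T$ is concave and nondecreasing, $T'$ is Lipschitz, $T(0)=0$, $T'(0)=1$, and $T\leq3D$. For $R>0$,
\begin{gather}
T'(R)=(f_+,e^{s_+/\ell})=(f_-,e^{s_-/\ell}),\label{T1}\\
0\leq T(R)-RT'(R)-(\sigma,g)\leq2\ell,\label{T0}
\end{gather}
and $-4T''(R)\leq\Gamma$ wherever $T''(R)$ exists.
\end{Lem}
\begin{proof}
Since $\Phi_R(g)$ is jointly concave in $(R,g)$, the function $T$ is concave. Since $\Phi_R(g)+R^2/(4\ell)$ is convex in $R$ for each $g$, so is $T(R)+R^2/(4\ell)$. Hence $T'$ exists and is Lipschitz. The values at $0$ follow from
\[
2\ell(1-e^{-R/(2\ell)})=\Phi_R(0)\leq T(R)\leq R.
\]
From $h_\pm\leq\pm g+\ell$ we get $T\leq(f,g)+2\ell\leq3D$.

The function $R'\mapsto\Phi_{R'}(g)$ touches $T$ from below at $R$. So
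\[
T'(R)=1-\tfrac12(f_+,F'(s_+))-\tfrac12(f_-,F'(s_-)).
\]
The two inner products are equal because $(\sigma,1)=0$. This proves \eqref{T1}, and in particular $T'\geq0$. Substituting $\pm g=s_\pm+R/2$, we find
\[
T(R)-RT'(R)-(\sigma,g)=\sum_\pm\big(f_\pm,F(s_\pm)-s_\pm F'(s_\pm)\big).
\]
For $s\leq0$ we have $F(s)-sF'(s)=\ell(1-e^{s/\ell})+se^{s/\ell}\in[0,\ell]$, which gives \eqref{T0}.

Finally, replacing $R$ by $R-\epsilon$ with $\epsilon>0$ increases $s_\pm$ by $\epsilon/2$. Vertices with $s_\pm=0$ then contribute nothing, and
\[
T(R-\epsilon)\geq\Phi_{R-\epsilon}(g)=T(R)-\epsilon T'(R)-\frac{\epsilon^2}8\Gamma+O(\epsilon^3).
\]
This is the last assertion.
\end{proof}

The next lemma is the main step.

\begin{Lem}\label{key}
For almost every $R>0$,
\begin{equation}\label{ode}
\lambda T\geq-4T''+\frac K{D^2}(T-RT')-CD^{-3/2}\qquad\text{and}\qquad-T''\leq\frac CD.
\end{equation}
Moreover, $T'(D)\leq CD^{-1/2}$.
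\end{Lem}
\begin{proof}
Fix $R>0$.

\textbf{Step 1:} We test the eigenvalue equation. Since $f=f_+-f_-$,
\[
\nu:=Lf_++\lambda f_+=Lf_-+\lambda f_-.
\]
Positivity of $P$ gives $Pf_+\geq(Pf)_+$. Thus $\nu\geq0$ where $f>0$, and $\nu=Lf_+\geq0$ elsewhere. Also $h_++h_-\geq R+s_++s_-=0$. Consequently
\begin{equation}\label{step1}
-\sum_\pm(f_\pm,Lh_\pm)=\lambda T-(\nu,h_++h_-)\leq\lambda T.
\end{equation}
Let $\beta(a,b)=F(a)+F'(a)(b-a)-F(b)$, which is nonnegative by concavity. Writing each difference of $h_\pm$ as its linear part minus $\beta$, we obtain
\begin{equation}\label{split}
-\sum_\pm(f_\pm,Lh_\pm)=-(\sigma,Lg)+\mathcal{B}_++\mathcal{B}_-,
\end{equation}
where
\[
\mathcal{B}_\pm=\sum_{y,z\in V}\omega_{yz}f_\pm(y)\beta\big(s_\pm(y),s_\pm(z)\big)
\]
is a sum of nonnegative terms over ordered pairs.

\textbf{Step 2:} We bound $\mathcal{B}_\pm$ from below. Fix a sign. For $y\in Y_\pm$ we have $\pm\sigma(y)>0$. By Lemma \ref{pot} (iii), $y$ has a neighbor $y'$ with $s_\pm(y')=s_\pm(y)-1$. The edges $\{y,y'\}$ are distinct, because $y$ is the endpoint with the larger value of $s_\pm$. In $\mathcal{B}_\pm$ we keep both orientations of each of these edges. For $s\leq0$,
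\[
\beta(s,s-1)+\beta(s-1,s)=F'(s-1)-F'(s)=(1-e^{-1/\ell})e^{s/\ell}.
\]
Using $\omega_{y'y}=\omega_{yy'}\geq\mu(y)$, we get
\begin{align*}
\mathcal{B}_\pm&\geq(1-e^{-1/\ell})\sum_{y\in Y_\pm}\mu(y)e^{s_\pm(y)/\ell}\min\{f_\pm(y),f_\pm(y')\}\\
&\geq(1-e^{-1/\ell})\sum_{y\in Y_\pm}\mu(y)e^{s_\pm(y)/\ell}f_\pm(y)-\frac1\ell\sum_{y\in Y_\pm}\mu(y)|f(y)-f(y')|.
\end{align*}
By the Cauchy-Schwarz inequality, \eqref{green} and Lemma \ref{L2}, the last sum is at most
\[
\Big(\sum_{y\in Y_\pm}\omega_{yy'}(f(y)-f(y'))^2\Big)^{1/2}\leq\sqrt\lambda\,\|f\|_2\leq\frac CD.
\]
Since $\ell(1-e^{-1/\ell})\geq1-\frac1{2\ell}$, we conclude from \eqref{step1}, \eqref{split} and Lemma \ref{pot} (ii) that
\begin{equation}\label{gain}
\lambda T\geq\frac K{D^2}(\sigma,g)+\Big(1-\frac1{2\ell}\Big)\Gamma-CD^{-3/2}.
\end{equation}

\textbf{Step 3:} We have $T\leq3D$, $0\leq(\sigma,g)\leq D$ and $\ell\geq1$. So \eqref{B} and \eqref{gain} imply $\Gamma\leq C/D$. The term $\Gamma/(2\ell)$ can therefore be absorbed in the error. By \eqref{T0}, so can the effect of replacing $(\sigma,g)$ by $T-RT'$. Together with $-4T''\leq\Gamma$, this proves \eqref{ode}.

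If $R>D$, the $1$-Lipschitz function $g$ cannot take both values $\pm R/2$. For one of the two signs we then have $s_\pm<0$ everywhere, and \eqref{T1} gives $T'(R)\leq\ell\Gamma\leq CD^{-1/2}$. The last claim follows by letting $R$ decrease to $D$.
\end{proof}

\section{Estimates of the spectrum in terms of curvature and diameter}
We now compare \eqref{ode} with the model problem.

\begin{Thm}\label{main}
There are absolute constants $\varepsilon_D\geq0$, with $\varepsilon_D\to0$ as $D\to\infty$, such that every graph satisfying $(C_k)$ for some $k\in\mathbb{R}$, in particular every graph with $\kappa\geq k$, satisfies
\[
\lambda_1\geq\frac q{D^2}\left(\Lambda\Big(\frac{kD^2}q\Big)-\varepsilon_D\right).
\]
If $|k|D^2/q\leq K_0$, then $\varepsilon_D$ can be replaced by $C/\sqrt D$ with $C$ depending only on $K_0$. The estimate \eqref{zy} holds for all $k\in\mathbb{R}$ with an absolute constant $C$.
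\end{Thm}
\begin{proof}
Let $K=kD^2/q$ and $\lambda=\lambda_1/q$, and suppose first that $|K|\leq K_0$. We may assume $\lambda D^2\leq\Lambda(K)$. Then \eqref{B} holds with $B$ depending only on $K_0$. Put $n(r)=T(Dr)/D$ for $0\leq r\leq1$, and $\varrho(r)=e^{Kr^2/8}$. Lemma \ref{key} becomes
\begin{equation}\label{scaled}
(\lambda D^2-K)\,n\geq-\frac4\varrho(\varrho n')'-\frac C{\sqrt D},\qquad-n''\leq C,\qquad n'(1)\leq\frac C{\sqrt D},
\end{equation}
the first two inequalities holding almost everywhere. As $n$ is nondecreasing with $n(0)=0$ and $n'(0)=1$, the second one shows that $n(r)\geq r/C$ on $[0,1]$.

The function $\psi(r)=\varphi_{-K}(r/2)$ is increasing and satisfies
\[
-4(\varrho\psi')'=\Lambda(-K)\varrho\psi,\qquad\psi(0)=\psi'(1)=0,\qquad\psi(1)=1.
\]
Multiply the first inequality in \eqref{scaled} by $\varrho\psi$ and integrate by parts twice. Since $K+\Lambda(-K)=\Lambda(K)$, the result is
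\[
\big(\lambda D^2-\Lambda(K)\big)\int_0^1\varrho\psi n\,dr\geq-4\varrho(1)n'(1)-\frac C{\sqrt D}\int_0^1\varrho\psi\,dr\geq-\frac C{\sqrt D}.
\]
The integral on the left is at least $1/C$, because $n\geq r/C$ and $\varphi_{-K}$ depends continuously on $K$. This proves the second assertion.

For arbitrary $K$ we have $\lambda D^2\geq K_+$. Let $\varepsilon_D$ be the supremum of $(\Lambda(K)-\lambda D^2)_+$ over all graphs of diameter $D$ and all admissible $k$. Then for every $K_0$,
\[
\varepsilon_D\leq\max\Big\{\frac{C(K_0)}{\sqrt D},\ \sup_{|K|>K_0}\big(\Lambda(K)-K_+\big)\Big\},
\]
and Lemma \ref{mod} shows that $\varepsilon_D\to0$. Finally, \eqref{zy} follows from $\Lambda(K)\geq\pi^2+K/2$ when $|K|\leq2\pi^2$, and from $K_+\geq\pi^2+K/2$ otherwise.
\end{proof}

The function $\Lambda$ cannot be improved at any point.

\begin{Ex}
Fix $K\in\mathbb{R}$ and $0<q\leq1/5$, and let $D\geq\max\{|K|,2\}$. For $0\leq j\leq D$ put $t_j=j/D-1/2$ and $v_j=-Kt_j/D$, so that $|v_j|\leq1/2$. Let $b_j=1+(v_j)_+$ for $j<D$, $a_j=1+(v_j)_-$ for $j>0$, and $a_0=b_D=0$. Consider the walk on $\{0,\dots,D\}$ that moves from $j$ to $j+1$ with probability $qb_j$, to $j-1$ with probability $qa_j$, and otherwise stays. It is the random walk of a weighted path with loops, and its smallest transition probability along an edge is $q$.

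The walk stays with probability at least $1/2$, so $m_{j+1}$ stochastically dominates $m_j$. Thus $W_1(m_j,m_{j+1})$ is the difference of the means, and
\[
\kappa(j,j+1)=q\big((b_j-a_j)-(b_{j+1}-a_{j+1})\big)\geq q(v_j-v_{j+1})=qK/D^2.
\]
Since $\log(b_j/a_{j+1})=v_j+O(D^{-2})$, the measure $\mu(j)$ is proportional to $e^{-Kt_j^2/2}(1+O(1/D))$. By symmetry, the function $j\mapsto\varphi_K(t_j)$ has mean zero. Its Rayleigh quotient is a quotient of Riemann sums, and we obtain
\[
\lambda_1\leq\frac q{D^2}\big(\Lambda(K)+O(1/D)\big).
\]
\end{Ex}

We next pass to neighborhood graphs, in the same way as \cite{BJ,BJL}.

\begin{Cor}\label{nbh}
Let $t\geq1$ be such that $G[t]$ is connected, let $k[t]$ be a lower bound for its Ollivier-Ricci curvature, and put
\[
\mathcal{A}[t]=\max\left\{k[t],\ \frac{q[t]}{D[t]^2}\left(\Lambda\Big(\frac{k[t]D[t]^2}{q[t]}\Big)-\varepsilon_{D[t]}\right)\right\}.
\]
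Then $\lambda_1\geq1-(1-\mathcal{A}[t])^{\frac1t}$. If $t$ is even, then
\[
1-(1-\mathcal{A}[t])^{\frac1t}\leq\lambda_1\leq\cdots\leq\lambda_{N-1}\leq1+(1-\mathcal{A}[t])^{\frac1t}.
\]
\end{Cor}
\begin{proof}
Theorem \ref{main} and Ollivier's estimate, applied to $G[t]$, give $(1-\lambda_i)^t\leq1-\mathcal{A}[t]$ for all $i\geq1$. Now take $t$-th roots.
\end{proof}

These bounds are never weaker than the corresponding ones in \eqref{bjl}. Since $\Lambda(K)>K_+$, they are strictly stronger and nontrivial whenever $k[t]D[t]^2/q[t]$ stays in a bounded range and $D[t]$ is large. This includes negative values of $k[t]$.

\begin{Ex}
Let $G$ be the unweighted cycle $\mathcal{C}_{2D+1}$, with vertices the integers modulo $2D+1$. For $3t\leq D$, the function $d(-t,\cdot)/t$ is $1$-Lipschitz on $G[t]$ and affine on $[-t,2t]$. Testing it on the edge $\{0,t\}$ shows that $k[t]\leq0$, so \eqref{bjl} is trivial. On the other hand, $G[2]$ is again a cycle of length $2D+1$, with loops, and has $q[2]=1/4$ and nonnegative curvature. Corollary \ref{nbh} gives $2-\lambda_{N-1}\geq(1-o(1))\pi^2/(8D^2)$. This agrees with the true value $1-\cos\frac\pi{2D+1}$.
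\end{Ex}

The constant produced by Lemma \ref{L2} is large, so Theorem \ref{main} is a statement about large diameters. We complement it with an explicit estimate, which exceeds $q\log2/D^2$ for every $D$. The proof uses the two-point method of Chen-Wang \cite{CW} and Andrews-Clutterbuck \cite{AC}.

\begin{Thm}\label{all}
If $G$ satisfies $(C_0)$, then
\[
\lambda_1\geq\frac32\,q\Big(1-\cos\frac\pi{D+1}\Big).
\]
\end{Thm}
\begin{proof}
\textbf{Step 1:} We construct a comparison function. Put $\theta=\pi/(2D+2)\leq\pi/4$, $z=(\cos\theta)^{1/3}$, $\zeta=ze^{i\theta}$, and
\[
\phi(r)=z^r\sin(\theta r+\theta/4)=\mathrm{Im}(e^{i\theta/4}\zeta^r).
\]
The number $3-\zeta^{-2}-2\zeta$ is real and equals $3-4z^4+z^{-2}$. By the inequality between the arithmetic and geometric means, this is at least $3-3z^6=3\sin^2\theta$. Hence
\begin{equation}\label{rec}
3\phi(r)-\phi(r-2)-2\phi(r+1)\geq3\sin^2\theta\,\phi(r),\qquad1\leq r\leq D.
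\end{equation}
With $\gamma=\cos(\theta/2)$ we have $z^3-(2\gamma-1)^3=2\gamma(1-\gamma)(4\gamma-3)\geq0$. So $z\geq2\gamma-1=\cos(3\theta/4)/\cos(\theta/4)$, which says that $\phi(D+1)\geq\phi(D)$. Writing $\zeta-1=i|\zeta-1|e^{i\eta}$ with $0<\eta<\pi/2$, we get
\[
\phi(r+1)-\phi(r)=|\zeta-1|\,z^r\cos(\theta r+\theta/4+\eta).
\]
At $r=D$ the angle lies in $(0,\pi)$ and its cosine is nonnegative. Thus the angle lies in $(0,\pi/2]$ for $0\leq r\leq D$. It follows that $\phi$ is positive, nondecreasing and concave on $\{0,\dots,D+1\}$. Finally, $z^2>3/4$ and $\sin(5\theta/4)\geq\theta$, so $z^2\sin(5\theta/4)\geq\sin(3\theta/4)$. This means that $-\phi(1)\leq\phi(-1)$.

\textbf{Step 2:} Let $Lf=-\lambda f$ with $\lambda=\lambda_1/q$. Scale $f$ so that $f(v)-f(u)\leq\phi(d(u,v))$ for all $u,v$, with equality for a pair $(u,v)=(x,y)$ at distance $r\geq1$. Let $x'$ and $y'$ be the neighbors of $x$ and $y$ on a shortest path between them. Then $f(y')-f(x')\leq\phi(r-2)$. For $r=1$ this holds because $(x',y')=(y,x)$.

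Put $\tau=\phi(r+1)-\phi(r)$, $c=\phi(r)-\tau r$, and $g(v)=\min_u\big(f(u)+\tau d(u,v)\big)$. The function $g$ is $\tau$-Lipschitz, and by concavity of $\phi$ the difference $e=f-g$ satisfies $0\leq e\leq c$. Since $e(y)-e(x)\geq\phi(r)-\tau r=c$, we have $e(x)=0$, $e(y)=c$ and $g(y)-g(x)=\tau r$. So $g$ increases by $\tau$ along each edge of the path, and $(C_0)$ gives $Lg(y)\leq Lg(x)$. As $e$ is maximal at $y$ and minimal at $x$, we also have $Le(y)\leq e(y')-c$ and $Le(x)\geq e(x')$. Therefore
\begin{align*}
-\lambda\phi(r)=Lf(y)-Lf(x)&\leq e(y')-e(x')-c\\
&\leq\phi(r-2)-\tau(r-2)-c=\phi(r-2)-3\phi(r)+2\phi(r+1).
\end{align*}
By \eqref{rec}, $\lambda\geq3\sin^2\theta=\frac32(1-\cos\frac\pi{D+1})$.
\end{proof}

\section{Exact estimates for graphs without triangles}\label{S5}
In this section we use the following condition, which is the nonnegative sectional curvature proposed by Ollivier \cite[Problem P]{Oll2}, see also \cite{Mu2}.
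\begin{itemize}
\item[$(S)$] For all $x\sim y$ there is a coupling of $m_x$ and $m_y$ supported on pairs at distance at most $1$.
\end{itemize}
It holds if $\kappa\geq0$ and $G$ has neither loops nor triangles. Indeed, $m_x$ and $m_y$ then have disjoint supports, so a coupling of cost at most $1$ moves all mass by exactly $1$.

\begin{Thm}\label{sec}
If $G$ satisfies $(S)$, then \eqref{exact} holds. If, in addition, $G$ is bipartite and $D\geq2$, then
\[
\lambda_1\geq2q\Big(1-\cos\frac\pi D\Big).
\]
\end{Thm}
\begin{proof}
Let $\phi(r)=\sin\theta r$, with $\theta=\pi/(2D+2)$ for the first assertion and $\theta=\pi/(2D)$ for the second. We must show that $\lambda_1\geq2q(1-\cos2\theta)$. Choose $f,x,y,r,x',y'$ for this $\phi$ as at the beginning of Step 2 of the preceding proof. Again $f(y')-f(x')\leq\phi(r-2)$. Every coupling $\xi$ of $m_x$ and $m_y$ satisfies
\begin{equation}\label{coup}
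(1-\lambda_1)\phi(r)=\sum_{u,v}\xi(u,v)(f(v)-f(u)).
\end{equation}

Composing the couplings in $(S)$ along a shortest path, we find a coupling $\xi$ supported on pairs at distance at most $r$. If $a=\xi(x',y')$ is less than $q$, we modify $\xi$. Remove mass $q-a$ from $\{x'\}\times(V\setminus\{y'\})$ and the same amount from $(V\setminus\{x'\})\times\{y'\}$. Add mass $q-a$ to $(x',y')$, and couple what remains of the two marginals arbitrarily. The new coupling gives mass at least $q$ to $(x',y')$, and mass at most $q$ to pairs at distance greater than $r$. Let $r^+\in\{r,\dots,D\}$ be an upper bound for the distances between neighbors of $x$ and neighbors of $y$. Then \eqref{coup} yields
\[
\lambda_1\phi(r)\geq q\big(2\phi(r)-\phi(r-2)-\phi(r^+)\big).
\]
If $\phi(r^+)\leq\phi(r+2)$, the right-hand side is at least $2q(1-\cos2\theta)\phi(r)$, and we are done. For the first assertion this is always the case with $r^+=\min\{r+2,D\}$. For the second, we take $r^+=r+2$ if $r\leq D-2$. If $r=D-1$, parity allows $r^+=D-1$, and $\phi(D-1)=\phi(D+1)$.

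There remains the case where $G$ is bipartite and $r=D$. Note that $q\leq1/2$, since some vertex has two neighbors. Call $u\sim x$ and $v\sim y$ partners if $d(u,v)=D-2$. By parity, each $u\sim x$ is at distance $D-1$ from $y$, and so has a partner. Likewise each $v\sim y$ has a partner. Suppose first that there are partners $(u_1,v_1)$ and $(u_2,v_2)$ with $u_1\neq u_2$ and $v_1\neq v_2$. Then some coupling gives mass at least $q$ to each of these pairs. Otherwise, by K\"onig's theorem, one vertex belongs to all pairs of partners. It is then the only neighbor of $x$, or of $y$, and every coupling is supported on partners. In both cases partners carry mass at least $2q$, and \eqref{coup} gives
\[
\lambda_1\phi(D)\geq2q\big(\phi(D)-\phi(D-2)\big)=2q(1-\cos2\theta)\phi(D).\qedhere
\]
\end{proof}

Both estimates are attained for every $D$ in their range, the first by the unweighted path with a loop at each end, and the second by the even cycle $\mathcal{C}_{2D}$. The second one leads to the largest eigenvalue.

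\begin{Thm}\label{top}
Let $G$ be a non-bipartite graph without loops and triangles, and suppose that $\kappa\geq0$. Then
\[
2q\Big(1-\cos\frac\pi{D+1}\Big)\leq\lambda_1\leq\cdots\leq\lambda_{N-1}\leq2-2q\Big(1-\cos\frac\pi{2D+1}\Big).
\]
The upper bound is an equality for every odd cycle $\mathcal{C}_{2D+1}$ with $D\geq2$.
\end{Thm}
\begin{proof}
The lower bound is Theorem \ref{sec}. Let $\tilde G$ be the graph on $V\times\{0,1\}$ in which $(x,0)$ and $(y,1)$ are joined with weight $w_{xy}$. It is bipartite and has the same $q$. The couplings in $(S)$ move all mass along edges of $G$, so they lift to $\tilde G$. Hence $\tilde G$ satisfies $(S)$.

Let $x,y\in V$. As $G$ is not bipartite, there is an edge $\{u,v\}$ with $d(x,u)=d(x,v)$. Going from $x$ to $u$, either directly or through $v$, and then on to $y$, we obtain walks of both parities and of length at most $2D+1$. So $\tilde G$ is connected, with diameter between $2$ and $2D+1$.

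If $f$ is an eigenfunction for $\lambda_{N-1}$ on $G$, then $(x,i)\mapsto(-1)^if(x)$ is an eigenfunction on $\tilde G$ with eigenvalue $2-\lambda_{N-1}>0$. The upper bound now follows from the second part of Theorem \ref{sec}. For $\mathcal{C}_{2D+1}$ we have $q=1/2$ and $\lambda_{N-1}=1+\cos\frac\pi{2D+1}$.
\end{proof}

For $\mathcal{C}_5$, the example treated in \cite{BJL}, the curvature of the graph itself thus gives the exact value $\lambda_4\doteq1.809$. The value $k[4]=1/2$ computed there gives $\lambda_4\leq1.841$ in \eqref{bjl}.

Our last example shows that triangles cannot be allowed in the upper bound of Theorem \ref{top}. It also shows that the upper bound of Corollary \ref{nbh} does not extend to $t=1$.

\begin{Ex}
Let $n,m\geq2$. On the grid $\{0,\dots,m\}^n$, give an edge at $x$ in direction $i$ the weight $\frac1n\prod_{j\neq i}\deg(x_j)$, where $\deg$ is the degree in the path $\{0,\dots,m\}$. The random walk picks a coordinate uniformly and performs a step of the simple random walk in it. Coupling two neighbors through the same coordinate, we can move all mass by distance exactly $1$. The sum of the degrees $d_x$ is $(2m)^n$.

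Now replace the corner $0$ by two vertices $o_1,o_2$. Join each of them to the unit vectors $e_1,\dots,e_n$ with weight $1/(2n)$, and join $o_1$ to $o_2$ with weight $w_0=1/(8n-2)$. The new graph has no loops and is not bipartite. It has $D=nm$ and $q=1/(4n)$. We claim that $\kappa\geq0$. For edges that avoid $o_1$ and $o_2$, the couplings of the grid can still be used. The edge $\{o_1,o_2\}$ only requires moving mass from $o_2$ to $o_1$. By symmetry, it remains to treat $\{o_1,e_1\}$, where
\begin{align*}
m_{o_1}&=\frac1{4n}\delta_{o_2}+\frac1n\Big(1-\frac1{4n}\Big)\sum_{i=1}^n\delta_{e_i},\\
m_{e_1}&=\frac1{4n}(\delta_{o_1}+\delta_{o_2})+\frac1{2n}\delta_{2e_1}+\frac1n\sum_{i=2}^n\delta_{e_1+e_i}.
\end{align*}
Leave the mass at $o_2$ in place, move the mass at $e_i$ to $e_1+e_i$ for $i\geq2$, and meet the remaining demand from $e_1$. No mass moves farther than $1$, which proves the claim.

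Let $h(x)=(-1)^{x_1+\dots+x_n}$, with $h(o_1)=h(o_2)=1$. Then
\[
0<2-\lambda_{N-1}\leq\frac{\sum_{\{x,y\}\in E}w_{xy}(h(x)+h(y))^2}{\sum_xd_xh(x)^2}\leq\frac{4w_0}{(2m)^n}\leq\Big(\frac n{2D}\Big)^n.
\]
For $n=3$ we have $q=1/12$ and $2-\lambda_{N-1}=O(D^{-3})$. Since $n$ is arbitrary, no bound $2-\lambda_{N-1}\geq c(q)D^{-\alpha}$ with a fixed exponent $\alpha$ holds for all nonnegatively curved non-bipartite graphs.
\end{Ex}

\begin{Rmk}
At the lower end of the spectrum we know of no such obstruction. Theorems \ref{main} and \ref{all} show that under $(C_0)$ the ratio of the two sides of \eqref{exact} is at least $\max\{3/4,\,1-C/\sqrt D\}$. Whether it is always at least $1$ remains open.
\end{Rmk}

\end{document}
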